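\documentclass[12pt, a4paper]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\oP}{\overline{\Pi}}

\begin{document}
\title{A short route to the density of exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pardo, Rivero and van Schaik showed that the exponential functional of a killed L\'evy process has a density. For the negative of a subordinator, killed or not, they characterized this density by an integral equation and found its behaviour at $0$. We give short proofs of these three theorems in their full generality. The main new step is that, in the subordinator case, the tail of the functional is log-concave. This takes one application of the strong Markov property, and it reduces the asymptotic theorem to dominated convergence.

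\bigskip

\noindent {\it Keywords:} exponential functional, subordinators, integral equation, log-concavity, regular variation.

\medskip

\noindent{\it AMS subject classification: 60G51}
\end{abstract}

\section{Introduction}

Let $\xi=(\xi_t,t\ge0)$ be a real-valued L\'evy process and let $\ee_q$ be an independent exponential time of rate $q\ge 0$, with $\ee_0=\infty$. We put
\[
A_t:=\int_0^t e^{\xi_s}\,\ud s\qquad\text{and}\qquad I:=A_{\ee_q}.
\]
Most of this note concerns the case $\xi=-\zeta$, where $\zeta$ is a subordinator with drift $c\ge0$ and L\'evy measure $\Pi$. In terms of the tail $\oP(u):=\Pi(u,\infty)$, which is integrable at $0$, the Laplace exponent of $\zeta$ is
\begin{equation}\label{phi}
\phi(\lambda):=-\log\E\big[e^{-\lambda\zeta_1}\big]=\lambda\Big(c+\int_0^\infty e^{-\lambda u}\,\oP(u)\,\ud u\Big),\qquad\lambda>0.
\end{equation}

For $q=0$ and $\E[\zeta_1]<\infty$, Carmona, Petit and Yor \cite{CPY} characterized the density $k$ of $I$ by an integral equation with kernel $\oP(\log(y/x))$. Pardo, Rivero and van Schaik \cite{PRS} proved that $I$ has a density for every $\xi$ when $q>0$, extended the equation to all subordinators and all $q\ge0$, and deduced from it the behaviour of $k$ at $0$. Their proof of the equation relies on an auxiliary identity for the renewal measure and, when $q=0$, on the absolute continuity theorem of Bertoin, Lindner and Maller \cite{BLM}. Their proof of the asymptotics is the longest part of \cite{PRS}. The difficulty is that the kernel may be unbounded near $y=x$, so one needs a pointwise bound on $k$. They obtain it by contradiction along a sequence of running maxima, with several cases to distinguish.

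Parts of these results have since been placed in wider theories, surveyed by Minchev and Savov \cite{MS}. Behme, Lindner and Reker \cite{BLR} recover the equation from the generator of a generalized Ornstein--Uhlenbeck process. Patie and Savov \cite{PS} study the behaviour at $0$ through Bernstein-gamma functions. Arista and Rivero \cite{AR} use Wiener--Hopf type factorizations to extend the asymptotics to non-monotone processes, for the distribution function rather than the density.

Our aim is to prove the three theorems of \cite{PRS} with as little as possible. We observe that $x\mapsto\p(I>x)$ is log-concave for every subordinator. The pointwise bound on $k$ is then the fact that the slope of a convex function is at most that of a later chord, and all cases of the asymptotic theorem can be handled together. For the integral equation we keep the comparison of moments used in \cite{PRS}, but apply it to measures. Absolute continuity becomes a conclusion, and neither \cite{BLM} nor the renewal measure is needed. Apart from the strong Markov property, we use two textbook facts: a law with a finite moment generating function near $0$ is determined by its moments, and regularly varying functions satisfy Potter's bounds.

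Several ingredients are borrowed. The moment recursion and its proof are classical, see \cite{CPY,BY}. Factorizing the tail of a perpetuity at a first passage time is a device from ruin theory due to Harrison \cite{Har} and Paulsen \cite{Pau}, and Patie \cite{Pat} has also used passage without overshoot to study exponential functionals. The dominated convergence step is the one in Breiman's lemma \cite{Bre}. What we add is that the first passage factor is monotone, which gives log-concavity. The hazard rate of $I$ was studied at infinity in \cite{HR,Haas}, but we have not seen its monotonicity stated.

Section 2 contains the statements, Section 3 the proofs and Section 4 two examples.

\section{Main results}

Theorems \ref{thm:density}, \ref{thm:equation} and \ref{thm:zero} below are Theorems 2.1, 2.4 and 2.6 in the arXiv version of \cite{PRS}.

We begin with an arbitrary L\'evy process $\xi$. Let $\tau$ be the inverse of $A$, and set $X_t:=\exp\{\xi_{\tau(t)}\}$ for $t<I$ and $X_t:=0$ for $t\ge I$. This is the self-similar Markov process started at $1$ that Lamperti's transformation associates with $\xi$ killed at $\ee_q$. It reaches $0$ at time $T_0=I$.

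\begin{theorem}\label{thm:density}
If $q>0$, then $I$ has the density $t\mapsto q\,\E\big[X_t^{-1};\,t<T_0\big]$.
\end{theorem}

From now on $\xi=-\zeta$, with $\zeta$ a subordinator, and $1/c=\infty$ if $c=0$. We leave out the degenerate case in which both $q$ and $\Pi$ vanish, since $I$ is then the constant $1/c$.

\begin{theorem}\label{thm:equation}
For every $q\ge0$, the variable $I$ has a density $k$ such that, for all $x\in(0,1/c)$,
\begin{equation}\label{eq}
(1-cx)k(x)=\int_x^\infty\oP(\log(y/x))k(y)\,\ud y+q\int_x^\infty k(y)\,\ud y.
\end{equation}
Any probability density on $(0,1/c)$ that satisfies \eqref{eq} almost everywhere is a density of $I$.
\end{theorem}

The letter $k$ always denotes this version of the density. The next result is our tool for bounding it.

\begin{proposition}\label{prop:concave}
The function $H(x):=-\log\p(I>x)$ is convex on the interval $J:=\{x\ge0:\p(I>x)>0\}$. Consequently, if $0<a<b$ and $b\in J$, then
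\begin{equation}\label{bound}
k(y)\le\frac{H(b)}{b-a}\qquad\text{for almost every }y\in(0,a).
\end{equation}
\end{proposition}

In the absence of killing, the behaviour of $k$ at $0$ is described under the following condition.

\medskip

\noindent{\bf (A)} {\it The tail $\oP$ is positive, and there is $\alpha\ge0$ such that, for every $v\in\mathbb{R}$, $\oP(u+v)/\oP(u)\to e^{-\alpha v}$ as $u\to\infty$.}

\begin{theorem}\label{thm:zero}
As $x\downarrow0$, the density $k$ behaves as follows.
\begin{itemize}
\item[i)] If $q>0$, then $k(x)\to q$.
\item[ii)] If $q=0$ and {\rm (A)} holds, then $\E[I^{-\alpha}]<\infty$ and $k(x)\sim\E[I^{-\alpha}]\,\oP(\log(1/x))$.
\end{itemize}
\end{theorem}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $f\ge0$ be measurable. The time $\ee_q$ is independent of $\xi$ and has density $q\,\p(\ee_q>s)$. Hence, substituting $t=A_s$,
\[
\E[f(I)]=q\,\E\int_0^{\ee_q}f(A_s)\,\ud s=q\,\E\int_0^{T_0}\frac{f(t)}{X_t}\,\ud t=\int_0^\infty f(t)\,q\,\E\big[X_t^{-1};\,t<T_0\big]\,\ud t.\qedhere
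\]
\end{proof}

The remaining proofs use the strong Markov property of $\zeta$ and the lack of memory of $\ee_q$ in the following form. If $T$ is a stopping time of $\zeta$, then
\begin{equation}\label{markov}
I=A_T+e^{-\zeta_T}I'\qquad\text{on }\{T<\ee_q\},
\end{equation}
where, conditionally on this event, $I'$ has the law of $I$ and is independent of the path up to $T$. We also write
\[
L(z):=q+\oP(\log z)\quad\text{for }z>1,\qquad L(z):=0\quad\text{for }z\le1.
\]
This function is locally integrable, and it is non-increasing on $(1,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm:equation}]
For a probability measure $\nu$ on $(0,\infty)$, define a measure $K\nu$ on $(0,\infty)$ by
\[
K\nu(\ud x):=cx\,\nu(\ud x)+\Big(\int L(y/x)\,\nu(\ud y)\Big)\ud x.
\]
By Tonelli's theorem and the substitution $z=y/x$, for every real $s$,
\begin{equation}\label{mellin}
\int x^{s-1}K\nu(\ud x)=\kappa(s)\int y^s\,\nu(\ud y),\qquad\kappa(s):=c+\int_1^\infty\frac{L(z)}{z^{s+1}}\,\ud z,
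\end{equation}
with infinite values allowed. For $s>0$, \eqref{phi} gives $\kappa(s)=(q+\phi(s))/s\in(0,\infty)$.

Since $\E[I]=1/(q+\phi(1))<\infty$, the law $\mu$ of $I$ is carried by $(0,\infty)$. For integers $n\ge1$, \eqref{markov} at fixed times yields
\[
\E[I^n]=n\,\E\int_0^{\ee_q}(I-A_t)^{n-1}e^{-\zeta_t}\,\ud t
=n\,\E[I^{n-1}]\int_0^\infty e^{-(q+\phi(n))t}\,\ud t=\frac{\E[I^{n-1}]}{\kappa(n)}.
\]
In particular $\E[I^n]\le n!/(q+\phi(1))^n$, so $\mu$ is determined by its moments \cite[Theorem 30.1]{Bil}. By \eqref{mellin} and this recursion, $K\mu$ and $\mu$ have the same moments of orders $0,1,2,\dots$ Therefore $K\mu=\mu$, that is,
\[
(1-cx)\,\mu(\ud x)=\E[L(I/x)]\,\ud x.
\]
Moreover $I<1/c$ almost surely, because $\zeta_t\ge ct$ and a jump or the killing occurs in finite time. So $I$ has the density
\begin{equation}\label{k}
k(x):=\frac{\E[L(I/x)]}{1-cx},\qquad 0<x<1/c,
\end{equation}
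extended by $0$ elsewhere. Writing the expectation as an integral against $k$ gives \eqref{eq} at every point.

Conversely, if $\nu$ has a density on $(0,1/c)$ that solves \eqref{eq} almost everywhere, then $K\nu=\nu$. By \eqref{mellin} its moments obey the same recursion as those of $\mu$, and so $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:concave}]
For $x\ge0$ and $h>0$, let
\[
D_t:=A_t-x\big(1-e^{-\zeta_t}\big),\qquad T=T_{x,h}:=\inf\{t\ge0:D_t>h\}.
\]
Since $D_t\ge A_t-x$, the event $\{I>x+h\}$ is contained in $\{T<\ee_q\}$. On the latter event $D_T=h$, because $D$ starts at $0$ and has no upward jumps. Thus \eqref{markov} becomes $I-(x+h)=e^{-\zeta_T}(I'-x)$, and we obtain
\begin{equation}\label{factor}
\p(I>x+h)=\p(T_{x,h}<\ee_q)\,\p(I>x).
\end{equation}
Increasing $x$ lowers the path of $D$, and so it can only delay $T_{x,h}$. Hence $H(x+h)-H(x)$ is non-decreasing in $x$, which makes $H$ midpoint convex on $J$. It is continuous there by Theorem \ref{thm:equation}, and therefore convex. Finally, for almost every $y\in(0,a)$,
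\[
k(y)\le\frac{k(y)}{\p(I>y)}=H'(y)\le\frac{H(b)-H(a)}{b-a}\le\frac{H(b)}{b-a}.\qedhere
\]
\end{proof}

Note that \eqref{k} is finite at every point. For $x\in J$ this follows from \eqref{bound} with $a>x$, since $L$ is integrable on $(1,a/x)$ and bounded beyond it. For $x\notin J$ we have $k(x)=0$.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
When $q>0$ we have $L(z)\to q$ as $z\to\infty$, and we set $\alpha:=0$. In both cases $L$ is then positive on $(1,\infty)$ and regularly varying with index $-\alpha$, and the claim is that $k(x)/L(1/x)\to\E[I^{-\alpha}]<\infty$.

Put $\gamma:=\alpha+1/2$. We have $L(z)=O(z^{-\beta})$ at infinity for each $\beta<\alpha$, and there is a constant $C$ such that
\begin{equation}\label{potter}
L(u)\le C\,(v/u)^{\gamma}L(v),\qquad 2\le u\le v.
\end{equation}
These are Potter's bounds \cite[Theorem 1.5.6]{BGT}; as $L$ is monotone, they follow by iterating $L(2z)/L(z)\to2^{-\alpha}$. The first shows that $\kappa(s)<\infty$ for $s>-\alpha$. Since $K\mu=\mu$ and $1-\gamma>-\alpha$, repeated use of \eqref{mellin} gives, for any integer $n\ge\gamma$,
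\[
\E[I^{-\gamma}]=\kappa(1-\gamma)\cdots\kappa(n-\gamma)\,\E[I^{n-\gamma}]<\infty.
\]
In particular $\E[I^{-\alpha}]<\infty$. Now take $x<1/2$ with $3x\in J$, and split \eqref{k} as
\begin{equation}\label{split}
\frac{(1-cx)k(x)}{L(1/x)}=\E\left[\frac{L(I/x)}{L(1/x)};\,I\ge2x\right]+\frac{1}{L(1/x)}\int_x^{2x}L(y/x)k(y)\,\ud y.
\end{equation}
The ratio inside the expectation tends to $I^{-\alpha}$ as $x\downarrow0$. It is at most $1$ when $I\ge1$, and at most $CI^{-\gamma}$ when $2x\le I<1$, by \eqref{potter}. So the first term tends to $\E[I^{-\alpha}]$ by dominated convergence.

By \eqref{bound} with $a=2x$ and $b=3x$, the second term is at most
\[
\frac{H(3x)}{L(1/x)}\int_1^2L(z)\,\ud z.
\]
This tends to $0$, because
\[
H(3x)\sim\p(I\le3x)\le(3x)^\gamma\,\E[I^{-\gamma};\,I\le3x]=o(x^\gamma),
\]
whereas $L(1/x)\ge C^{-1}L(2)(2x)^\gamma$ by \eqref{potter}.
\end{proof}

\section{Examples}

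\noindent{\bf Example 1.} Take $\Pi=0$ and $c,q>0$, as in the first example of \cite{PRS}. Then $D_t=(1/c-x)(1-e^{-ct})$ is deterministic, and the factor in \eqref{factor} is
\[
\p(T_{x,h}<\ee_q)=\Big(1-\frac{ch}{1-cx}\Big)^{q/c},\qquad x+h<1/c.
\]
Setting $x=0$ gives $\p(I>h)=(1-ch)^{q/c}$, so $k(x)=q(1-cx)^{q/c-1}$. For $q<c$ this density is unbounded and is not log-concave. Thus log-concavity of the tail cannot be strengthened to log-concavity of the density.

\bigskip

\noindent{\bf Example 2.} Let $q=c=0$ and $\Pi(\ud u)=u^{-1}e^{-u}\,\ud u$, so that $\zeta$ is a gamma subordinator. Here $L$ is unbounded at $1$, which is the situation that makes the splitting \eqref{split} necessary. Since $\oP(u)\sim u^{-1}e^{-u}$ at infinity, (A) holds with $\alpha=1$. By \eqref{mellin} at $s=0$, we have $\E[I^{-1}]=\kappa(0)=\int u\,\Pi(\ud u)=1$. Theorem \ref{thm:zero} therefore gives
\[
k(x)\sim\frac{x}{\log(1/x)}\qquad\text{as }x\downarrow0.
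\]

\begin{thebibliography}{99}

\bibitem{AR} J. Arista and V. Rivero. Implicit renewal theory for exponential functionals of L\'evy processes. {\it Stochastic Process. Appl.} (2023). arXiv:1510.01809.

\bibitem{BLR} A. Behme, A. Lindner and J. Reker. On the law of killed exponential functionals. {\it Electron. J. Probab.} {\bf 26} (2021), 1--35.

\bibitem{BLM} J. Bertoin, A. Lindner and R. Maller. On continuity properties of the law of integrals of L\'evy processes. In {\it S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math. 1934, Springer, 2008, 137--159.

\bibitem{BY} J. Bertoin and M. Yor. Exponential functionals of L\'evy processes. {\it Probab. Surv.} {\bf 2} (2005), 191--212.

\bibitem{Bil} P. Billingsley. {\it Probability and Measure}, 3rd edition. Wiley, 1995.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. {\it Regular Variation}. Cambridge University Press, 1987.

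\bibitem{Bre} L. Breiman. On some limit theorems similar to the arc-sin law. {\it Theory Probab. Appl.} {\bf 10} (1965), 323--331.

\bibitem{CPY} P. Carmona, F. Petit and M. Yor. On the distribution and asymptotic results for exponential functionals of L\'evy processes. In {\it Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, 1997.

\bibitem{Haas} B. Haas. Precise asymptotics for the density and the upper tail of exponential functionals of subordinators. arXiv:2106.08691.

\bibitem{HR} B. Haas and V. Rivero. Quasi-stationary distributions and Yaglom limits of self-similar Markov processes. {\it Stochastic Process. Appl.} {\bf 122} (2012). arXiv:1110.4795.

\bibitem{Har} J. M. Harrison. Ruin problems with compounding assets. {\it Stochastic Process. Appl.} {\bf 5} (1977), 67--79.

\bibitem{MS} M. Minchev and M. Savov. Recent developments in exponential functionals of L\'evy processes. arXiv:2510.19114.

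\bibitem{PRS} J. C. Pardo, V. Rivero and K. van Schaik. On the density of exponential functionals of L\'evy processes. {\it Bernoulli} {\bf 19} (2013), 1938--1964. arXiv:1107.3760.

\bibitem{Pat} P. Patie. Law of the absorption time of some positive self-similar Markov processes. {\it Ann. Probab.} {\bf 40} (2012). arXiv:0911.1203.

\bibitem{PS} P. Patie and M. Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. {\it Electron. J. Probab.} {\bf 23} (2018). arXiv:1604.05960.

\bibitem{Pau} J. Paulsen. Risk theory in a stochastic economic environment. {\it Stochastic Process. Appl.} {\bf 46} (1993), 327--361.

\end{thebibliography}

\end{document}
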